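\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the non-existence of canonical basic sets for Hecke--Clifford
superalgebras and for the double covers of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simple modules of Iwahori--Hecke and Ariki--Koike algebras at roots of unity
are parametrized by canonical basic sets. We show that this theory does not
extend to spin representations, whatever function replaces the $a$-function. At
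a root of unity of odd order $e\geq 3$, the Hecke--Clifford superalgebra of rank
$n\geq 128e^2$ has no unitriangular basic set. For every odd prime $p$ and every
$n\geq 128p^2$, the $p$-decomposition matrix of a double cover of
$\mathfrak{S}_n$ cannot be put in triangular form at all.
\end{abstract}

\section{Introduction}

Geck and Rouquier \cite{GR} proved that the decomposition matrix of a Hecke
algebra of a finite Weyl group, in good characteristic, becomes unitriangular
when its rows are ordered by Lusztig's $a$-function. This singles out a
\emph{canonical basic set} of generic simple modules, which labels the simple
modules of the specialized algebra. Jacon \cite{Ja} obtained the same result for
Ariki--Koike algebras at roots of unity, with an $a$-function defined by Schur
elements. The theory has since been related to cellular structures \cite{Ge,Bo}
and to Cherednik algebras \cite{CGG}.

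The spin analogue of the Hecke algebra of $\mathfrak{S}_n$ is the
Hecke--Clifford superalgebra $\cH_n(q)$. Its simple supermodules at odd roots of
unity are classified by a crystal, as for Ariki--Koike algebras, and so are the
modular spin representations of a double cover $\widetilde{\mathfrak{S}}_n$
\cite{BK1}. One may therefore ask for canonical basic sets in these two cases.

Several results come close. Bessenrodt, Morris and Olsson \cite{BMO} found a
wedge shape for the spin decomposition matrices in characteristic $3$, up to
association of characters, and characteristic $5$ is treated in \cite{ABO}; see
also \cite{LT}. Brundan and Kleshchev \cite{BK2} proved a regularization theorem,
in which the leading multiplicities are powers of $2$. Brunat and Gramain
\cite{BG} showed that the strict partitions with no part divisible by $p$ label
a basic set. In the opposite direction, Brunat, Gramain and Jacon \cite{BGJ}
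found two alternating groups with no unitriangular basic set in
characteristic~$3$.

We prove that the answer is negative for all large $n$. The terminology is
explained in Definition \ref{triang}.

\begin{thm}\label{A}
Let $\zeta\in\mathbb{C}$ be a root of unity of odd order $e\geq3$, and let
$n\geq128e^2$. The decomposition matrix of $\cH_n(\zeta)$ has no unitriangular
set. In particular, it has no canonical basic set with respect to any function.
\end{thm}

\begin{thm}\label{B}
Let $p$ be an odd prime and let $n\geq128p^2$. The $p$-decomposition matrix of
$\widetilde{\mathfrak{S}}_n$ has no triangular set.
\end{thm}

Both theorems follow from statements about individual blocks (Theorems
\ref{HCblock} and \ref{groupblock}). The second statement also covers the double
covers of the alternating groups. We show in addition that $\cH_{10}(\zeta)$ has
no triangular set when $\zeta$ has order $8$.

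The decomposition numbers in question are unknown, and the proof computes none
of them. Clifford theory, or divisibility by $2$, forces a triangular set to use
the partitions of Brunat and Gramain. Its last column is then determined up to a
scalar, and we write it explicitly in terms of skew Schur $Q$-functions. When
the weight is large, this column has a negative entry.

Our bounds are not meant to be optimal, and we do not determine the smallest $n$
for which the conclusions hold. For blocks whose Brauer characters are
self-associate, we exclude only the unitriangular sets which are stable under
association. The general question for these blocks is left open.

Section 2 fixes the notation. In Section 3 we compute the columns just
mentioned, and in Section 4 we study their signs. Sections 5 and 6 apply the
result to Hecke--Clifford superalgebras and to the double covers.

\section{Preliminaries}

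\subsection{Triangular sets}

\begin{df}\label{triang}
Let $(d_{\chi,\varphi})$ be a decomposition matrix with $N$ columns. A set of $N$
rows is \emph{triangular} if these rows can be numbered $\chi_1,\dots,\chi_N$, and
the columns $\varphi_1,\dots,\varphi_N$, so that
$$d_{\chi_i,\varphi_i}\neq0,\qquad d_{\chi_i,\varphi_j}=0\quad(j>i).$$
It is \emph{unitriangular} if moreover $d_{\chi_i,\varphi_i}=1$ for all $i$.
\end{df}

A canonical basic set is unitriangular, as one sees by numbering its elements by
increasing $a$-value. A triangular set restricts to a triangular set in each
block, and likewise for unitriangular sets. We shall use the fact that the last
column $\varphi_N$ has exactly one nonzero entry in the rows
$\chi_1,\dots,\chi_N$.

\subsection{Schur $Q$-functions}

We refer to \cite[III.8]{Mac}. Let $\pi_k$ be the power sums, and put
$$\Lambda=\mathbb{R}[\pi_1,\pi_2,\pi_3,\dots],\qquad
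\Gamma=\mathbb{R}[\pi_1,\pi_3,\pi_5,\dots].$$
A partition is \emph{strict} if its parts are distinct. We write $h(\lambda)$ for
the number of parts of $\lambda$. The functions
$$[\lambda]:=2^{-h(\lambda)/2}Q_\lambda\qquad(\lambda\text{ strict})$$
form an orthonormal basis of $\Gamma$ for its usual scalar product. For odd $m$,
the adjoint of multiplication by $\pi_m$ is
$D_m:=\frac m2\,\partial/\partial\pi_m$.

Extend the notation $[a_1,\dots,a_h]$ to all sequences of positive integers by
requiring it to be alternating. The rule of Morris \cite[III.8, Ex.~11]{Mac} says
that $D_m[a_1,\dots,a_h]$ is the sum of the terms obtained by the following
operations.
\begin{itemize}
\item[(M1)] Replace an entry $a>m$ by $a-m$.
\item[(M2)] Move an entry equal to $m$ to the end, delete it, and multiply by
$2^{-1/2}$.
\item[(M3)] For a pair of entries $\{a,b\}$ with $a+b=m$, move them to the end in
the order $b,a$, delete them, and multiply by $(-1)^a$.
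\end{itemize}
Moving entries contributes the sign of the permutation. As $m$ is odd, the result
of (M3) does not depend on which entry is called $a$.

\section{Bar quotients and free partitions}

From now on, except in \S\ref{even}, $e=2\ell+1\geq3$ is an odd integer. Put
$$\cV:=\mathbb{R}[\pi_k\mid k\text{ odd},\ e\nmid k]
=\bigcap_{k\text{ odd}}\ker D_{ke}\subset\Gamma.$$
The columns of our decomposition matrices will be elements of $\cV$.

\subsection{Cores, quotients and signs}

The constructions of this paragraph are due to Morris, Yaseen and Olsson
\cite{MY,MO}. We include a proof because we need the signs explicitly.

Let $\lambda$ be a strict partition. For $1\leq r\leq\ell$, let $n_r$ and $n'_r$ be
the numbers of its parts congruent modulo $e$ to $r$ and to $-r$. Put
$x_r=n_r-n'_r$ and
$$M_r:=\{i\geq0\mid r+ie\in\lambda\}\cup
\{-1-j\mid j\geq0,\ e-r+je\notin\lambda\}.$$
There is a unique partition $\lambda^{(r)}$ with
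$M_r=\{\lambda^{(r)}_i-i+x_r\mid i\geq1\}$. Let $\lambda^{(0)}$ be the strict
partition whose parts are the $k$ with $ke\in\lambda$, and write
$\ul=(\lambda^{(1)},\dots,\lambda^{(\ell)})$. The map
$$\lambda\longmapsto\bigl((x_1,\dots,x_\ell),\ \lambda^{(0)},\ \ul\bigr)$$
is a bijection onto the set of triples made of an element of $\mathbb{Z}^\ell$, a
strict partition and an $\ell$-partition.

The \emph{quotient} of $\lambda$ is $(\lambda^{(0)};\ul)$, and its \emph{weight} is
$w=|\lambda^{(0)}|+|\ul|$. Its \emph{core} is the strict partition $\rho$ with the
same $x_r$ and empty quotient. We have $|\lambda|=|\rho|+ew$. Put
$$c(\rho):=\max_r|x_r|.$$
Every part of $\rho$ is smaller than $c(\rho)e$. We denote by $\cS(\rho,w)$ the set
of strict partitions with core $\rho$ and weight $w$.

\begin{df}
A strict partition is \emph{free} if none of its parts is divisible by $e$.
\end{df}

The free elements of $\cS(\rho,w)$ correspond to the $\ell$-partitions of $w$. They
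all satisfy $h(\lambda)\equiv h(\rho)\pmod 2$.

List the parts of $\lambda$ by residue classes modulo $e$, in the order
$$1,\ -1,\ 2,\ -2,\ \dots,\ \ell,\ -\ell,\ 0,$$
each class being written in decreasing order. Let $\sgn(\lambda)$ be the sign of
the permutation which sorts this list into decreasing order, and define
\begin{equation}\label{delta}
\delta(\lambda):=\sgn(\lambda)\prod_{r=1}^{\ell}(-1)^{rn'_r+n'_r(n'_r+1)/2}.
\end{equation}
In $\Gamma\otimes\Lambda^{\otimes\ell}$ we keep the notation $\pi_k$, $D_k$ for the
first factor, and write $\pi_k^{(r)}$ for the power sums of the $r$-th copy of
$\Lambda$. Let $s_{\ul}$ be the tensor product of the Schur functions
$s_{\lambda^{(r)}}$.

\begin{prp}\label{iota}
Fix a core $\rho$. The isomorphism
$$\iota:[\lambda]\longmapsto\delta(\lambda)\,[\lambda^{(0)}]\otimes s_{\ul}$$
from the span of the $[\lambda]$ with core $\rho$ onto
$\Gamma\otimes\Lambda^{\otimes\ell}$ transforms $D_{ke}$, for odd $k$, into
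$$D_k+\sum_{r=1}^{\ell}k\,\partial/\partial\pi_k^{(r)}.$$
\end{prp}

\begin{proof}
By the Murnaghan--Nakayama rule, $k\,\partial/\partial\pi_k^{(r)}$ replaces an
element $y\in M_r$ by $y-k\notin M_r$ in all possible ways. The sign is $(-1)^L$,
where $L$ counts the elements of $M_r$ strictly between $y-k$ and $y$. We compare
this with (M1)--(M3) for $m=ke$, applied to the list above.

The multiples of $e$ are at the end of the list, and $(-1)^{ie}=(-1)^i$. Hence the
operations on these entries give $D_k[\lambda^{(0)}]$.

On the class $r$, operation (M1) has sign $(-1)^L$. On the class $-r$ it has sign
$(-1)^{k-1-L}=(-1)^L$. In both cases $n'_r$ is unchanged.

Finally, consider (M3) for $a=r+ie$ and $b=e-r+je$, where $i+j+1=k$. It replaces
$i\in M_r$ by $-1-j=i-k$. Let $A$ and $B$ be the numbers of parts smaller than $a$
and than $b$ in their respective classes. Then $L=A+j-B$, whereas (M3) has sign
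$(-1)^{A+B+n'_r+r+i}$. Since $i\equiv j\pmod2$, the quotient of these two signs is
$(-1)^{r+n'_r}$. This is the factor by which the product in \eqref{delta} changes
when $n'_r$ decreases by one.
\end{proof}

\subsection{A basis of $\cV$}

Let $\cV(\rho,w)$ be the set of elements of $\cV$ which are combinations of the
$[\lambda]$ with $\lambda\in\cS(\rho,w)$. The operators $D_{ke}$ preserve cores, so
$\cV$ is the direct sum of these spaces.

Let $\theta:\Lambda\to\Gamma$ be the algebra homomorphism which sends $\pi_k$ to
$2\pi_k$ for odd $k$, and to $0$ for even $k$. For $\ell$-partitions
$\us\subseteq\ul$, put
$$S_{\ul/\us}:=\prod_{r=1}^{\ell}\theta\bigl(s_{\lambda^{(r)}/\sigma^{(r)}}\bigr).$$

\begin{prp}\label{basis}
For each free $\lambda\in\cS(\rho,w)$, there is a unique $v_\lambda\in\cV(\rho,w)$
which is the sum of $[\lambda]$ and of a combination of non-free partitions. These
elements form a basis of $\cV(\rho,w)$, and
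$$\iota(v_\lambda)=\delta(\lambda)\sum_{\us\subseteq\ul}
(-1)^{w-|\us|}\,S_{\ul/\us}\otimes s_{\us}.$$
\end{prp}

\begin{proof}
The algebra $\Gamma\otimes\Lambda^{\otimes\ell}$ is a polynomial ring in the $\pi_k$
($k$ odd) and the elements $y_k^{(r)}:=\pi_k^{(r)}-\theta(\pi_k)$. The operators of
Proposition \ref{iota} are derivations which kill every $y_k^{(r)}$. In the new
variables they are therefore the operators $\frac k2\,\partial/\partial\pi_k$, and
their common kernel is $\mathbb{R}[y_k^{(r)}]$.

Discarding the non-free partitions amounts to setting all the $\pi_k$ equal to
$0$. This maps the kernel isomorphically onto $\Lambda^{\otimes\ell}$, and the
inverse map is the substitution $\pi_k^{(r)}\mapsto y_k^{(r)}$. The formula now
follows from the coproduct formula for Schur functions, because
$\pi_k\mapsto-\pi_k$ acts by $(-1)^d$ on the component of degree $d$ of $\Gamma$.
\end{proof}

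\section{Free partitions and positivity}

\subsection{Notation}

Fix a free partition $\lambda\in\cS(\rho,w)$ and put $c=c(\rho)$. The content of the
box in row $a$ and column $b$ of a Young diagram is $b-a$. For $\us\subseteq\ul$, a
\emph{diagonal} of $\ul/\us$ is the set of boxes of a given content in one of the
diagrams $\lambda^{(r)}/\sigma^{(r)}$. Define a partition $\mu(\us)$ of $w-|\us|$ by
$$\mu_i(\us):=\sharp\{\text{diagonals of $\ul/\us$ with at least $i$ boxes}\}.$$
An element of $\Gamma$ is called \emph{nonnegative} if its coefficients in the basis
$\{[\kappa]\}$ are nonnegative.

\subsection{Combinatorial properties}

\begin{lmm}\label{gap}
If $\mu_{i+1}(\us)>0$, then $\mu_i(\us)-\mu_{i+1}(\us)\geq2$. In particular,
$\mu(\us)$ is strict.
\end{lmm}

\begin{proof}
Choose a diagonal with at least $i+1$ boxes. In a skew diagram, the lengths of two
adjacent diagonals differ by at most one, and distant diagonals are empty. So
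there is a diagonal with exactly $i$ boxes on each side of the chosen one.
\end{proof}

The next lemma is the known description of the leading term of a skew
$Q$-function (compare \cite{Sa}).

\begin{lmm}\label{leading}
The coefficient of $[\mu(\us)]$ in $S_{\ul/\us}$ is positive.
\end{lmm}

\begin{proof}
Consider $\theta(s_{\alpha/\beta})$ in one variable $t$. It is a positive multiple of
$t^{|\alpha/\beta|}$ if $\alpha/\beta$ has at most one box on each diagonal, and it
is zero otherwise \cite[III.8]{Mac}. Thus $S_{\ul/\us}$ has nonnegative
coefficients on monomials. The monomial $t_1^{a_1}t_2^{a_2}\cdots$ occurs if and
only if one can pass from $\us$ to $\ul$ by adding successively $a_1,a_2,\dots$
boxes, with at most one box on each diagonal at each step.

In that case $a_1+\dots+a_i\leq\mu_1(\us)+\dots+\mu_i(\us)$ for all $i$. Equality is
attained by adding, at each step, the first remaining box of every diagonal.
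Hence $t^{\mu(\us)}$ is the lexicographically largest monomial of $S_{\ul/\us}$.
The largest term of $Q_\nu$ is $2^{h(\nu)}t^\nu$, and the lemma follows.
\end{proof}

Let $\kappa(\us)$ be the strict partition with core $\rho$ and quotient
$(\mu(\us);\us)$. By Proposition \ref{basis} and Lemma \ref{leading}, its
coefficient in $v_\lambda$ is nonzero and has sign
\begin{equation}\label{sign}
(-1)^{w-|\us|}\,\delta(\lambda)\,\delta(\kappa(\us)).
\end{equation}

\begin{prp}\label{square}
If $v_\lambda$ is nonnegative, then every $\lambda^{(r)}$ has at most $3c+7$ rows and
at most $3c+7$ columns.
\end{prp}

\begin{proof}
Assume that the first row (resp.\ the first column) of $\lambda^{(r)}$ has at least
$3c+8$ boxes. For $j\leq3c+8$, let $\us_j$ consist of the first $j$ of these boxes,
the other components being empty. Write $\mu^j=\mu(\us_j)$. Let $d_j$ be the number
of boxes of content $j$ (resp.\ $-j$) in $\lambda^{(r)}$, so that
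$d_0\geq d_1\geq\cdots$.

The passage from $\us_j$ to $\us_{j+1}$ shortens one diagonal, of length $d_j$. Thus
$\mu^{j+1}$ is obtained from $\mu^j$ by lowering its $d_j$-th part by one. Call this
step \emph{clear} if $j\geq2c+2$ and $\mu^{j+1}_{d_j}\geq c+1$.

\smallskip
a) \emph{There are three consecutive clear steps.} Counting diagonals of
$\lambda^{(r)}$ only, we have
$$\mu^{j+1}_{d_j}\geq\sharp\{0\leq i<j\mid d_i>d_j\}+\sharp\{i>j\mid d_i=d_j\}.$$
Suppose that $d_j<d_c$ for some $j$ with $2c+2\leq j\leq3c+5$. For each of the steps
$j$, $j+1$, $j+2$, the first set then contains $0,\dots,c$, so these steps are clear.
Otherwise $d_c=\dots=d_{3c+5}$. For each of the steps $2c+2$, $2c+3$, $2c+4$, the
second set then contains $2c+5,\dots,3c+5$, so these steps are clear.

\smallskip
b) \emph{The sign of a clear step.} Let $j\geq2c+2$. Put $u_j=j-1+x_r$ (resp.\
$u_j=j-1-x_r$), so that $u_j\geq c+1$. Let $\rho'$ be the core obtained from $\rho$
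by replacing $x_r$ by $x_r-1$ (resp.\ $x_r+1$). By the definition of $M_r$, the parts
of $\kappa(\us_j)$ are:
\begin{itemize}
\item the parts of $\rho'$, which are smaller than $(c+1)e$;
\item the part $r+u_je$ (resp.\ $e-r+u_je$);
\item the parts $e\mu^j_i$.
\end{itemize}
The product in \eqref{delta} does not depend on $j$. Neither does the relative
order of the parts not divisible by $e$. A clear step does not change the relative
order of the parts of $\rho'$ and the multiples of $e$. Put
$$N_j:=\sharp\{i\mid\mu^j_i>u_j\}.$$
It follows that a clear step multiplies $\delta(\kappa(\us_j))$ by
$(-1)^{N_j-N_{j+1}}$.

Since $v_\lambda$ is nonnegative, the sign \eqref{sign} does not depend on $\us$.
Hence $N_j-N_{j+1}$ is odd for every clear step. As $u_{j+1}>u_j$ and
$\mu^{j+1}_i\leq\mu^j_i$ for all $i$, we obtain $N_{j+1}\leq N_j-1$.

\smallskip
c) Let $j$, $j+1$, $j+2$ be clear steps, and write $N=N_j$, $u=u_j$. By b), we have
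$N_{j+3}\leq N-3$. Thus $N\geq3$ and
$$\mu^j_N\geq u+1,\qquad\mu^{j+3}_{N-2}\leq u+3.$$
No part becomes zero during a clear step, so Lemma \ref{gap} gives
$$\mu^j_{N-2}+\mu^j_{N-1}+\mu^j_N\geq3u+9,\qquad
\mu^{j+3}_{N-2}+\mu^{j+3}_{N-1}+\mu^{j+3}_N\leq3u+3.$$
But these two sums differ by at most $3$, a contradiction.
\end{proof}

\subsection{Principal result}

\begin{thm}\label{main}
Assume that
\begin{equation}\label{large}
w>\ell\,(3c(\rho)+7)^2.
\end{equation}
Then every nonzero nonnegative element of $\cV(\rho,w)$ involves at least two free
partitions.
\end{thm}

\begin{proof}
By Proposition \ref{basis}, such an element involves a free partition $\lambda$. If
it involves no other, it is a positive multiple of $v_\lambda$. Proposition
\ref{square} then gives $w=|\ul|\leq\ell(3c(\rho)+7)^2$.
\end{proof}

\begin{exa}
Some condition on $w$ is needed. For $e=3$, $\rho=\emptyset$ and $w=2$, we have
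$$v_{(5,1)}=[5,1]-\sqrt2\,[3,2,1]-\sqrt2\,[6],\qquad
v_{(4,2)}=[4,2]+\sqrt2\,[3,2,1]+\sqrt2\,[6].$$
\end{exa}

\begin{lmm}\label{cores}
Let $n\geq128e^2$ and $\varepsilon\in\{0,1\}$. There is a pair $(\rho,w)$ satisfying
\eqref{large} such that $n=|\rho|+ew$ and $h(\rho)\equiv\varepsilon\pmod2$.
\end{lmm}

\begin{proof}
A core satisfies $|\rho|\equiv\sum rx_r\pmod e$ and $h(\rho)\equiv\sum x_r\pmod2$. If
$e=3$, some $x_1\in\{-2,\dots,3\}$ gives the two required residues. If $e\geq5$,
start with $x=0$ or $x=\pm(0,\dots,1,\dots,0)$, chosen so that
$\sum rx_r\equiv n\pmod e$, and add $(-2,1,0,\dots,0)$ if the parity is wrong.

In all cases $c(\rho)\leq3$ and $h(\rho)\leq4$, so $|\rho|<12e$. Hence
$w>128e-12>256\,\ell$.
\end{proof}

\section{Hecke--Clifford superalgebras}

\subsection{Decomposition numbers}\label{HCdef}

The superalgebra $\cH_n(q)$ is generated by even elements $T_1,\dots,T_{n-1}$ and
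odd elements $C_1,\dots,C_n$. The $T_i$ satisfy the braid relations of type
$A_{n-1}$, and
\begin{gather*}
T_i^2=(q-q^{-1})T_i+1,\qquad C_j^2=1,\qquad C_jC_k=-C_kC_j\quad(j\neq k),\\
T_iC_i=C_{i+1}T_i,\qquad T_iC_j=C_jT_i\quad(j\neq i,i+1).
\end{gather*}
Supermodules are considered up to change of parity. Let $X_1,\dots,X_n$ be the
Jucys--Murphy elements of \cite{BK1}, and put
$b(i)=2(q^{2i+1}+q^{-2i-1})/(q+q^{-1})$. In a shifted diagram, the $j$-th box of each
row has content $j-1$.

By Jones and Nazarov \cite{JN}, $\cH_n(q)$ is semisimple over an algebraic closure
of $\mathbb{C}(q)$, and its simple supermodules $V_\lambda$ are indexed by the strict
partitions of $n$. The space $V_\lambda$ is a direct sum of subspaces of dimension
$2^{n-\lfloor h(\lambda)/2\rfloor}$, one for each standard shifted tableau of shape
$\lambda$. On such a subspace $X_k+X_k^{-1}$ has the eigenvalue $b(i)$, where $i$ is
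the content of the box containing $k$. We write $d_{\lambda,D}$ for the multiplicity
of a simple $\cH_n(\zeta)$-supermodule $D$ in a reduction of $V_\lambda$ at $q=\zeta$.

\subsection{Roots of unity of odd order}

Let $\zeta$ have order $e=2\ell+1$. The \emph{residue} of a box of content $a$ is the
element $i\in\{0,\dots,\ell\}$ such that $a\equiv i$ or $a\equiv-1-i\pmod e$. For a
sequence of residues $\bi=(i_1,\dots,i_n)$, let $M[\bi]$ be the simultaneous
generalized eigenspace of the $X_k+X_k^{-1}$ on a supermodule $M$, for the
eigenvalues $b(i_k)$. Let $g_\lambda(\bi)$ be the number of standard shifted tableaux
of shape $\lambda$ with residue sequence $\bi$. After reduction,
\begin{equation}\label{dim}
\dim V_\lambda[\bi]=2^{n-\lfloor h(\lambda)/2\rfloor}g_\lambda(\bi).
\end{equation}

Two strict partitions of $n$ have the same multiset of residues if and only if they
have the same core \cite{MY}. So the decomposition matrix is a direct sum of
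matrices with rows $\cS(\rho,w)$, which we call blocks.

Brundan and Kleshchev \cite[\S\S5--8]{BK1} identify the sum over $n$ of the
Grothendieck groups with the dual of the minimal lattice in the basic module of
type $A^{(2)}_{2\ell}$. We use the following consequences of their results.
\begin{itemize}
\item[(K1)] The functions $\bi\mapsto\dim D[\bi]$, for $D$ simple, are linearly
independent.
\item[(K2)] A block of weight $w$ has as many simple supermodules as there are
$\ell$-partitions of $w$.
\item[(K3)] Let $M$ lie in a block in which the number $\gamma$ of residues equal to
$0$ is even. The class of $M$ is divisible by $2$ in the Grothendieck group if and
only if all the integers
$$\frac{2^{\gamma/2-n}}{a_1!\cdots a_s!}\,\dim M[i_1^{a_1},\dots,i_s^{a_s}]$$
are even. Here $i^a$ stands for $a$ repetitions of $i$.
\end{itemize}
The integers in (K3) are the values on $M$ of the monomials in the divided powers of
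the Chevalley raising operators.

\begin{lmm}\label{column}
If $D$ is a simple supermodule in the block $(\rho,w)$, then
$$v_D:=\sum_\lambda2^{\lfloor h(\lambda)/2\rfloor-h(\lambda)/2}\,d_{\lambda,D}\,[\lambda]$$
belongs to $\cV(\rho,w)$.
\end{lmm}

\begin{proof}
Write multiplication by $\pi_1$ as $F_0+\dots+F_\ell$, where $F_i$ adds a box of
residue $i$. It commutes with $D_{ke}$. For $m=ke$, the operations (M1)--(M3) all
remove the same multiset of residues, namely that of a row of length $ke$. Hence
each $F_i$ commutes with $D_{ke}$, and
$$F_{i_n}\cdots F_{i_1}(1)=\sum_\lambda2^{-h(\lambda)/2}g_\lambda(\bi)\,[\lambda]$$
belongs to $\cV$. By (K1), the multiplicity of $D$ in a supermodule $M$ is a fixed
linear combination of the numbers $\dim M[\bi]$. We conclude by \eqref{dim}.
\end{proof}

\begin{lmm}\label{parity}
Assume that $h(\rho)$ is even and that $\lambda\in\cS(\rho,w)$ is not free. Then
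$d_{\lambda,D}$ is even for every $D$.
\end{lmm}

\begin{proof}
Let $h=h(\lambda)$, and let $z\geq1$ be the number of parts of $\lambda$ divisible by
$e$. Let $t$ be the number of boxes whose content is a positive multiple of $e$.
Counting row by row gives $\gamma=h+z+2t$. Since $h-z\equiv h(\rho)\pmod2$, the
number $\gamma$ is even.

Consider a shifted skew diagram made of $a$ boxes of the same residue. Each of its
connected components is a single box or a domino, and a domino has contents $ke-1$
and $ke$ for some $k\geq1$. If there are $f$ dominoes, the diagram has $a!/2^f$
standard fillings.

By \eqref{dim}, each integer in (K3) for $V_\lambda$ is therefore a sum of terms
$2^{\gamma/2-\lfloor h/2\rfloor-f}$ with $f\leq t$. The exponents are integers, and
they are at least $z/2>0$.
\end{proof}

\begin{thm}\label{HCblock}
If $h(\rho)$ is even and \eqref{large} holds, the block $(\rho,w)$ of $\cH_n(\zeta)$
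has no unitriangular set.
\end{thm}

\begin{proof}
By Lemma \ref{parity}, a unitriangular set consists of free partitions. By (K2), it
contains all the free elements of $\cS(\rho,w)$. Let $D$ be its last column. Then
$v_D$ is nonnegative and involves exactly one free partition. This contradicts
Lemma \ref{column} and Theorem \ref{main}.
\end{proof}

Theorem \ref{A} now follows from Lemma \ref{cores}.

\subsection{A root of unity of even order}\label{even}

In this paragraph $\zeta$ has order $8$. The residues along each row are then
$0,1,1,0,0,1,1,0,\dots$. Tsuchioka \cite{Ts} has extended the crystal theory of
\cite{BK1} to this case, where the basic module has type $D_2^{(2)}=A_1^{(1)}$. In
particular, the simple $\cH_n(\zeta)$-supermodules are as numerous as the strict
partitions of $n$. Moreover, the kernel of $i$-restriction on the Grothendieck group
is spanned by the simple supermodules which it kills.

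\begin{prp}
The decomposition matrix of $\cH_{10}(\zeta)$ has no triangular set.
\end{prp}

\begin{proof}
Call $\lambda$ \emph{isolated} if some simple supermodule $D$ occurs in $V_\lambda$
and in no other $V_\kappa$. The decomposition matrix is square. If it had a
triangular set, every block would contain an isolated partition.

Write $D_1=E_0+E_1$, where $E_i$ removes a box of residue $i$. By \S\ref{HCdef}, the
map
$$V_\lambda\longmapsto2^{n-\lfloor h(\lambda)/2\rfloor+h(\lambda)/2}[\lambda]$$
transforms $i$-restriction into $E_i$. Let $\lambda\neq\emptyset$ be isolated, with
$D$ as above. Then:
\begin{itemize}
\item[(1)] For some $i$, no element of $\ker E_i$ involves $[\lambda]$. Indeed, take
$i$ such that the $i$-restriction of $D$ is nonzero. The reduction of an element of
$\ker E_i$ then does not involve $D$.
\item[(2)] If a monomial in $E_0,E_1$ sends $[\lambda]$ to a nonzero multiple of
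$[\nu]$, then $\nu$ is isolated. Indeed, let $I$ be the corresponding composite of
$i$-induction functors. Then $D$ occurs in $I(V_\kappa)$ if and only if $\kappa=\nu$.
As $I$ is exact, $D$ occurs in $I(D')$ for some composition factor $D'$ of $V_\nu$,
and $D'$ occurs in no other $V_\kappa$.
\end{itemize}

Consider the block with five boxes of each residue. Its rows are
$$(10),\ (8,2),\ (6,4),\ (7,2,1),\ (6,3,1),\ (5,3,2),\ (4,3,2,1).$$
The kernel of $E_1$ contains
$$[7,2,1]-[6,3,1]+[5,3,2],\quad[4,3,2,1],\quad[7,1]-[6,2]+[5,3],\quad[4],$$
and the kernel of $E_0$ contains
\begin{gather*}
[8,2]-\sqrt2\,[7,2,1],\quad[6,4]-\sqrt2\,[6,3,1],\quad[5,3,2]-\sqrt2\,[4,3,2,1],\\
[5,3]-\sqrt2\,[4,3,1],\quad[4]-\sqrt2\,[3,1].
\end{gather*}
By (1), the last four rows of the block are not isolated, and neither are $(5,3)$
and $(4)$. By (2), no partition $(m)$ with $m\geq4$ is isolated. Finally,
$E_0^2E_1[8,2]=\sqrt2\,[7]$ and $E_0E_1[6,4]=[5,3]$, so (2) also excludes $(8,2)$ and
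$(6,4)$.
\end{proof}

\section{The double covers of the symmetric and alternating groups}

In this section $e=p$ is an odd prime and $n\geq4$. Let
$\widetilde{\mathfrak{S}}_n$ be either of the two Schur double covers, and let
$\widetilde{\mathfrak{A}}_n$ be the inverse image of the alternating group. The
ordinary and Brauer characters of each group carry an involution $*$. It is
multiplication by the sign for $\widetilde{\mathfrak{S}}_n$, and conjugation by an
odd element for $\widetilde{\mathfrak{A}}_n$. Clifford theory matches the $*$-orbits
of irreducible characters of the two groups. An orbit of size one for one group
corresponds to an orbit of size two for the other.

We need the following results. The first two are due to Schur (see
\cite[Chapter 8]{HH}), and the third to Humphreys \cite{Hu} and Cabanes \cite{Ca}.
\begin{itemize}
\item[(S1)] The orbits of irreducible spin characters are labelled by the strict
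partitions $\lambda$ of $n$. The orbit has size two for $\widetilde{\mathfrak{S}}_n$
if and only if $n-h(\lambda)$ is odd. In the group where it is a pair
$\{\chi,\chi^*\}$, the difference $\chi-\chi^*$ vanishes outside the elements of cycle
type $\lambda$.
\item[(S2)] A $*$-invariant spin character of $\widetilde{\mathfrak{S}}_n$ vanishes
outside the cycle types $\alpha$ with odd parts. For suitable representatives of
these types, a character $\chi$ of $\widetilde{\mathfrak{S}}_n$ labelled by $\lambda$
satisfies
$$\sum_\alpha2^{h(\alpha)/2}z_\alpha^{-1}\chi(\alpha)\,\pi_\alpha
\in\mathbb{R}_{>0}\,[\lambda],$$
where $z_\alpha$ is the order of the centralizer in $\mathfrak{S}_n$.
\item[(S3)] For $w>0$, the characters of $\widetilde{\mathfrak{S}}_n$ labelled by
$\cS(\rho,w)$ form a $p$-block.
\end{itemize}

Fix $(\rho,w)$ with $w>0$ and $n=|\rho|+pw$. Let $H$ be $\widetilde{\mathfrak{S}}_n$
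if $n-h(\rho)$ is odd, and $\widetilde{\mathfrak{A}}_n$ otherwise. Let $H'$ be the
other group. The free elements of $\cS(\rho,w)$ label orbits of size two for $H$. We
denote by $B$ and $B'$ the parts of the decomposition matrices of $H$ and $H'$ with
rows labelled by $\cS(\rho,w)$.

We say that an orbit $O$ of Brauer characters \emph{occurs in} $\lambda$ if one of its
elements is a constituent of a character labelled by $\lambda$. This has the same
meaning for the two groups. Parts (ii) and (iii) of the next lemma are known
\cite{Ol,BG}.

\begin{lmm}\label{orbits}
\begin{itemize}
\item[(i)] For each orbit $O$ of Brauer characters of $B$, there is a nonnegative
element of $\cV(\rho,w)$ which involves exactly the partitions in which $O$ occurs.
\item[(ii)] The number $N$ of these orbits is the number of free elements of
$\cS(\rho,w)$.
\item[(iii)] All these orbits have size two for $H$, and size one for $H'$.
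\end{itemize}
\end{lmm}

\begin{proof}
(i) Take the projective character of $\widetilde{\mathfrak{S}}_n$ attached to an
element of the orbit. It vanishes on $p$-singular elements, so the sum in (S2) sends
it to an element of $\cV(\rho,w)$ with the required properties.

(ii) The number $N$ is the dimension of the $*$-invariant part of the span of the
Brauer characters. By (S2), this is the rank of the family
$\{[\lambda]\mid\lambda\in\cS(\rho,w)\}$ modulo the ideal generated by the $\pi_{kp}$.
That ideal is the orthogonal complement of $\cV$. Hence $N=\dim\cV(\rho,w)$, and we
apply Proposition \ref{basis}.

(iii) The number of orbits of size two for $H$ is the dimension of the span of the
differences $\chi-\chi^*$, restricted to $p$-regular elements. By (S1), the
differences with non-free labels restrict to zero. The free labels give $N$ nonzero
functions with disjoint supports. So the dimension is $N$.
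\end{proof}

\begin{thm}\label{groupblock}
Assume that \eqref{large} holds. Then $B$ has no triangular set, and $B'$ has no
unitriangular set which is stable under $*$.
\end{thm}

\begin{proof}
By Lemma \ref{orbits}(i) and Theorem \ref{main}, it is enough to deduce, from either
kind of set, that some orbit occurs in exactly one free partition.

\smallskip
a) Let $\chi_1,\dots,\chi_{2N}$ be a triangular set of $B$, with columns
$\varphi_1,\dots,\varphi_{2N}$. In each orbit choose the element of smaller index. Let
$i_1<\dots<i_N$ be these indices, let $O_a$ be the orbit of $\varphi_{i_a}$, and let
$\kappa^a$ be the label of $\chi_{i_a}$.

The character $\chi_{i_a}$ contains $\varphi_{i_a}$ but not $\varphi_{i_a}^*$. It
therefore differs from $\chi_{i_a}^*$ on $p$-regular elements, and $\kappa^a$ is free
by (S1). Moreover $O_a$ occurs in $\kappa^a$, while $O_b$ does not for $b>a$. Hence
the $\kappa^a$ are distinct. By Lemma \ref{orbits}(ii), they are all the free
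elements of $\cS(\rho,w)$. So $O_N$ occurs in exactly one free partition.

\smallskip
b) Let $\chi$ belong to a $*$-stable unitriangular set of $B'$. By Lemma
\ref{orbits}(iii), the rows $\chi$ and $\chi^*$ are equal. The rows of a triangular set
are linearly independent, so $\chi=\chi^*$.

Let $\{\psi,\psi^*\}$ be the corresponding orbit for $H$. If a Brauer character
$\varphi$ of $H'$ corresponds to the orbit $\{\eta,\eta^*\}$, Clifford theory gives
$$d_{\chi,\varphi}=d_{\psi,\eta}+d_{\psi^*,\eta}.$$
If the label of $\chi$ were not free, the two terms would be equal by (S1), and the
row $\chi$ would have no entry equal to $1$. Thus the set is labelled by free
partitions, and by all of them in view of Lemma \ref{orbits}(ii). Its last column
gives the required orbit.
\end{proof}

For $n\geq128p^2$, Lemma \ref{cores} provides a pair $(\rho,w)$ satisfying
\eqref{large} with $n-h(\rho)$ odd. Then $B$ is a block of
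$\widetilde{\mathfrak{S}}_n$, and Theorem \ref{B} follows. The other choice of parity
gives the same conclusion for the spin characters of $\widetilde{\mathfrak{A}}_n$.

\end{document}
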